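\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indiq}{{\mathbf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\hY}{{\hat Y}}
\newcommand{\tY}{{\tilde Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\Test}{{\rm Test}}

\begin{document}

\title[Monte-Carlo tree search with hidden increments]{On Monte-Carlo tree search for games with hidden increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incremental random game of Devroye and Kamoun. Two players alternately move down a regular tree of depth $K$, each move earns an independent (e.g.\ Gaussian) amount, and the richer player wins. The amounts are hidden: one can only simulate matches and see who wins them. We build a tree search algorithm that finds the minimax value of the root, and a winning move if there is one, with probability $1-\e$ after $O(K\e^{-\gamma})$ matches, for some constant $\gamma$. We prove that the linear dependence on $K$ is optimal: as $K\to\infty$, the error can tend to $0$ if and only if the number of matches is much larger than $K$. We finally show that adaptivity is essential. If the $N$ matches are chosen in advance, as in flat Monte-Carlo search, the best error is of order $1/\log N$, from $N=K^2$ up to a constant fraction of all the leaves.
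\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monte-Carlo Tree Search algorithms}
A finite game with alternate moves and complete information is a tree whose leaves carry the name of the winner. When this tree is too large to be read, one tries to guess who has a winning strategy from a few simulated matches. In the \emph{flat} method, which goes back to Abramson \cite{a}, one cuts the tree at a fixed depth and rates each position of that depth by random matches. In Monte-Carlo Tree Search (MCTS), due to Coulom \cite{c} and to Kocsis and Szepesv\'ari \cite{ks}, past outcomes decide where the next matches are played. One would like to know how many matches are needed, and how much is gained by this adaptivity.

Delattre and Fournier \cite{df} approached these questions through random games whose disjoint subtrees are independent, and built an algorithm that is optimal step by step. The prototype is Pearl's game \cite{p}, with i.i.d.\ outcomes. For its balanced version, the best exact algorithm has a cost exponential in the depth, see Tarsi \cite{t}. But independence leaves out the main feature of real games, namely that advantages accumulate.

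The \emph{incremental model}, studied by Devroye and Kamoun \cite{dk}, has this feature: the edges carry i.i.d.\ values, and the winner is given by the sign of their sum along the branch. Trees of this type were the synthetic test bed of \cite{ks}. Delattre and Fournier single out this model as the more relevant one and leave its study open, the obstacle being that the edge values are not observed.

\subsection{Our goal}
We determine how the number of matches needed in this model grows with the depth $K$, for any degree $d\geq2$ and any regular log-concave law of the increments. An algorithm that is never wrong has to look at $d^{\lfloor K/2\rfloor}$ leaves at least, see Knuth and Moore \cite{km}. We show that if an error probability $\e$ is allowed, then $O(K\e^{-\gamma})$ matches suffice, for all $K$ and $\e$. For small $\e$ and large $K$, a number of order $K/\e$ is necessary. A flat algorithm needs $\exp(c/\e)$ matches, or else a constant fraction of all the leaves. Thus on this model, letting the outcomes guide the search brings an exponential gain.

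\subsection{Calibration and pruning}
The first difficulty is that the current score of a position is hidden. Random matches only reveal it up to an error of order $1$, because they share their first moves. We do not try to reduce this error. We use that the minimax recursion forgets, exponentially fast, everything about the law of its inputs except a translation. Hence a shallow minimax search on rough ratings, followed by a deterministic correction, gives a number which has almost the same \emph{law} as the true value, given the hidden score. We call this number a \emph{reading}.

The second difficulty is that a search of depth $n$, even with perfectly calibrated readings, has an error of order $1/n$. We thus have to reach a depth of order $1/\e$ while visiting polynomially many positions. We discard the positions that coarser searches declare clearly won or clearly lost. The confidence required from these coarser searches decreases with the depth at which they are run, and this is what makes the cost polynomial.

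\subsection{Comments and a few more references}
Incremental trees were used by Newborn \cite{ne} to study AlphaBeta and by Nau \cite{n} to study whether deeper searches improve decisions. Devroye and Kamoun \cite{dk} proved a law of large numbers for the value. For increments uniform on $\{-1,1\}$, Angel, Ray and Spinka \cite{ars} proved that the value is tight, that it converges in law if $d\geq3$, and almost surely if $d\geq15$. These two papers do not deal with the cost of searching. Boige, Boumaza and Scherrer \cite{bbs} note that algorithms have been analysed only for restricted versions of the incremental model, and they study exact algorithms on another one. For one player and visible increments, fast approximate search goes back to Karp and Pearl \cite{kp}.

Several ideas below are borrowed. Pruning a deep search by shallow ones is the principle of Buro's ProbCut heuristic \cite{b}. Lemmas \ref{reg}-(iii), \ref{stab} and \ref{conv} adapt the sub- and supersolutions of Fife and McLeod \cite{fm} and the squeezing method of Chen \cite{ch} for bistable fronts. Lemma \ref{look} is a quantitative form of endogeny in the sense of Aldous and Bandyopadhyay \cite{ab}. The critical branching structure behind it is reminiscent of W\"astlund's game for the random matching problem \cite{w}.

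We do not identify the best exponent $\gamma$, and we prove nothing about the UCT algorithm of \cite{ks}. As in \cite{df}, the algorithm knows the law of the game.

\subsection{Organization of the paper}
Section \ref{main} contains the model, the results and the algorithm. We study the law of the minimax values in Section \ref{prelim} and the propagation of errors in Section \ref{errors}. The readings are built in Section \ref{readings}. The upper and lower bounds are proved in Sections \ref{upper} and \ref{lower}.

\section{Notation and main results}\label{main}

\subsection{Notation}
Fix $d\geq2$ and let $\cT$ be the complete $d$-ary tree with root $r$ and depth $K\geq2$. A node $x$ has \emph{depth} $|x|$ and \emph{height} $K-|x|$, and $\cC_x$ is the set of its children. We write $\|\cdot\|$ for the supremum norm on $\rr$. The letters $c$ and $C$ stand for positive constants, which may change from line to line and depend only on $d$ and on the density $\varphi$ below. Any further dependence is shown by a subscript.

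\subsection{The model}
We always suppose the following.

\begin{ass}
The function $\varphi$ is a positive log-concave probability density on $\rr$, and $\int(\varphi')^2/\varphi<\infty$.
\end{ass}

The Gaussian, logistic and Laplace densities are examples. The last condition is used only for the lower bound in Theorem \ref{th1}.

Let $(\xi_x)_{x\neq r}$ be i.i.d.\ with density $\varphi$. The players $J_1$ and $J_0$ move alternately, $J_1$ first, and the player who moves to $x$ earns $\xi_x$. When a leaf is reached, the one who has earned more wins. If $\varphi$ is even, this is the incremental model as described in \cite{df}.

The lead $S(x)$ of the player whose turn it is at $x$ is given by $S(r)=0$ and $S(y)=-S(x)-\xi_y$ for $y\in\cC_x$. His final lead under optimal play is $Y(x)=S(x)$ if $x$ is a leaf, and otherwise
\begin{equation}\label{nega}
Y(x)=\max\{-Y(y):y\in\cC_x\}.
\end{equation}
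Ties have probability $0$ and are ignored. The minimax value $R(x)=\indiq_{\{(-1)^{|x|}Y(x)>0\}}$ equals $1$ if and only if $J_1$ has a winning strategy from $x$. The difference $Y(x)-S(x)$ depends only on the increments below $x$. We call $F_k$ its distribution function when $x$ has height $k$.

\subsection{A class of algorithms}
To \emph{play a match} is to choose a leaf $y$ and to observe $R(y)$, and nothing else. An algorithm with budget $N$ knows $d$, $K$ and $\varphi$ and may be randomized. It plays at most $N$ matches, each chosen in view of the previous outcomes, and then guesses $R(r)$. It is \emph{flat} if the choice of the leaves does not depend on the outcomes. We denote by $e(K,N)$ the infimum of the error probability over all algorithms with budget $N$, and by $e_{\rm flat}(K,N)$ the infimum over the flat ones.

\subsection{Main results}

\begin{thm}\label{th1}
There is $\alpha>0$, depending only on $d$ and $\varphi$, such that for all $K\geq2$ and $N\geq1$,
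$$
\frac{cK}{K+N}-\frac CK\leq e(K,N)\leq C\Big(\frac KN\Big)^\alpha.
$$
The upper bound also holds for the problem of finding all the values $R(x)$, $x\in\cC_r$, and thus a winning move when there is one.
\end{thm}

In particular, as $K\to\infty$, we have $e(K,N_K)\to0$ if and only if $N_K/K\to\infty$.

\begin{thm}\label{th2}
For all $K\geq2$ and $1\leq N\leq cd^K$,
$$
\frac c{\log(2N)}\leq e_{\rm flat}(K,N)\leq\frac C{\log(2+N/K)}.
$$
\end{thm}

\subsection{The readings}
We give each node an independent uniform \emph{seed}, from which our algorithm draws its randomness. A random variable attached to $x$ is \emph{local} if it is a function of $S(x)$, of the increments below $x$, and of the seeds of $x$ and its descendants, this function being the same for all the nodes of that depth. Its law given $S(x)=s$ is then defined for every $s$. Given $S(x)$, the local variables of the children of $x$ are i.i.d.

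\begin{defi}
A \emph{calibrated game} with horizon $H\leq K$ is a family $(Y'(x))_{|x|\leq H}$ of local variables which satisfies \eqref{nega} for $|x|<H$ and such that, for $|x|=H$ and given $S(x)$, the variable $Y'(x)-S(x)$ has distribution function $F_{K-H}$.
\end{defi}

By induction, $Y'(x)-S(x)$ then has distribution function $F_{K-|x|}$ given $S(x)$, for all $|x|\leq H$. Of course, $Y$ is a calibrated game.

\begin{prop}\label{read}
For each $\eta\in(0,1/2]$, there are an integer $1\leq k_0\leq C\log(1/\eta)$ and, for each node $x$ of height $k\geq k_0$, two local variables $\hY(x)$ and $\tY(x)$ with the following properties.

(i) $\hY(x)$ is computed from at most $K\eta^{-C}$ matches, chosen in advance.

(ii) Given $S(x)$, the variable $\tY(x)-S(x)$ has distribution function $F_k$.

(iii) For all $|\tau|\leq2$, $\Pr(\indiq_{\{\hY(x)>\tau\}}\neq\indiq_{\{\tY(x)>\tau\}}\,|\,S(x))\leq\eta$.

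(iv) If $k=k_0$, then $\tY(x)$ and $Y(x)$ a.s.\ have the same sign.
\end{prop}

We call $\hY(x)$ the \emph{reading} of $x$. The variable $\tY(x)$ is not observed and serves only in the analysis. For $H\leq H_0=K-k_0$, we denote by $Y^H$ the calibrated game with horizon $H$ which equals $\tY$ at depth $H$. By (iv) and \eqref{nega},
\begin{equation}\label{sign}
Y^{H_0}(x)\hbox{ and }Y(x)\hbox{ a.s.\ have the same sign, for all }|x|\leq H_0.
\end{equation}

\subsection{The algorithm}
We fix two large integers $L$ and $D$. The following recursive procedure compares $Y^H(v)$ with a threshold $\tau$. The integer $j\geq0$ sets its precision and the integer $\lambda\geq1$ its confidence. The descendants of $v$ of depth $|v|+i$ form the \emph{level} $i$, and for such a node $u$ we put $\tau_u=(-1)^i\tau$. By \eqref{nega}, $Y^H(u)>\tau_u$ if and only if $Y^H(y)<\tau_y$ for some $y\in\cC_u$.

Nodes receive labels $0$ or $1$, which are never changed. To \emph{propagate} is to apply the following rule as long as possible: an unlabelled node gets the label $1$ if one of its children is labelled $0$, and the label $0$ if all of them are labelled $1$. A node is \emph{open} if it and all its ancestors up to $v$ are unlabelled. Each call has its own labels.

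\begin{algo}[$\Test(v,\tau,j,\lambda,H)$, for $|v|<H\leq H_0$]\label{algo}
Set $H'=\min\{H,|v|+L\lambda2^j\}$ and $n=H'-|v|$. For $i=1,\dots,n-1$, and for those $m=0,\dots,j-1$ such that $2^m$ divides $i$, in increasing order, perform the following round.

{\bf Round $(i,m)$.} Set $\lambda'=\lambda-\lfloor i/(L2^j)\rfloor+D(j-m)$. For each open node $u$ of level $i$, run the two subcalls $\Test(u,\tau_u\pm2^{-m},m,\lambda',H')$. If the one with sign $+$ returns $1$, label $u$ by $1$. Otherwise, if the one with sign $-$ returns $0$, label $u$ by $0$. At the end of the round, propagate.

{\bf Conclusion.} Label each open node $u$ of level $n$ by $\indiq_{\{\hY(u)>\tau_u\}}$, propagate, and return the label of $v$.
\end{algo}

At the end $v$ is labelled, since an unlabelled node above level $n$ has an unlabelled child. The call \emph{errs} if it returns $1$ while $Y^H(v)\leq\tau-2^{-j}$, or returns $0$ while $Y^H(v)\geq\tau+2^{-j}$. Its \emph{cost} is $1$, plus the number of readings in its conclusion, plus the costs of its subcalls.

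\begin{prop}\label{test}
There are $L,D,A,B$, depending only on $d$ and $\varphi$, such that the following holds. If
\begin{equation}\label{adm}
|\tau|\leq2^{1-j}\qquad\hbox{and}\qquad\eta\leq2^{-\lambda-D(j+1)},
\end{equation}
then given $S(v)$, the call $\Test(v,\tau,j,\lambda,H)$ errs with probability at most $2^{-j-\lambda}$ and has mean cost at most $2^{A\lambda+Bj}$.
\end{prop}

Our algorithm simply runs $\Test(x,0,j,1,H_0)$ for each $x\in\cC_r$, with $2^{-j}$ of the order of the desired error.

\section{Preliminaries}\label{prelim}

A \emph{profile} is a measurable map $p:\rr\to[0,1]$. For a profile $p$ and a bounded function $h$, we set
$$
\cA h(t)=\int\varphi(s)h(s-t)\,ds,\qquad Tp=(\cA(1-p))^d,\qquad\Lambda[p]h=d\,p^{d-1}\cA h.
$$
The map $T$ reverses the order and is $d$-Lipschitz. The map $T^2$ preserves the order and commutes with translations. Let $\xi$ have density $\varphi$ and let $X_k$ be independent of $\xi$, with distribution function $F_k$. Then $a_k=\cA(1-F_k)$ is the distribution function of $\xi-X_k$. By \eqref{nega}, we have $F_0=\indiq_{[0,\infty)}$ and $F_{k+1}=TF_k=a_k^d$. We put $\Lambda_k=\Lambda[a_k]$, so that $-\Lambda_k$ is the differential of $T$ at $F_k$. Finally, for $z_-\leq z_+$ and $q\geq0$, we call $\cN_k(z_-,z_+,q)$ the set of the profiles $p$ such that
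$$
F_k(\cdot+z_-)-q\leq p\leq F_k(\cdot+z_+)+q.
$$

\begin{lem}\label{reg}
(i) The family $(F_k)$ is tight. For $k\geq1$, $F_k$ has a density $f_k\leq C$, and $\Lambda_kf_k=f_{k+1}$. For each $\rho$, the functions $f_k$, $a_k$ and $a_k'$ are bounded below on $[-\rho,\rho]$ by some $c_\rho>0$. Moreover, $\omega(\rho)=\sup_{k\geq1}\sup_{|t|\geq\rho}f_k(t)$ tends to $0$ as $\rho\to\infty$.

(ii) There is $\rho_0$ such that $\Lambda_{k+1}\Lambda_k1\leq1/4+d^2\indiq_{[-\rho_0,\rho_0]}$ for all $k\geq0$.

(iii) There are $q_0,C_0>0$ such that for all $k\geq0$ and $q\leq q_0$, $T^2$ maps $\cN_k(z_-,z_+,q)$ into $\cN_{k+2}(z_--C_0q,z_++C_0q,q/2)$.
\end{lem}

Iterating (iii), we see that for $q\leq q_0$,
\begin{equation}\label{iter}
T^{2n}\cN_k(z_-,z_+,q)\subset\cN_{k+2n}(z_--2C_0q,z_++2C_0q,2^{-n}q).
\end{equation}

\begin{proof}
\emph{Step 1.} We first prove tightness up to centering. Convolutions of log-concave densities are log-concave, and so are their distribution functions, see Pr\'ekopa \cite{pr}. By induction,
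\begin{equation}\label{dens}
f_{k+1}=d\,a_k^{d-1}a_k',\qquad\hbox{where }a_k'(t)=\E[\varphi(t+X_k)],
\end{equation}
is positive and log-concave. Also, $a_k'=\cA f_k$ if $k\geq1$, whence $f_{k+1}=\Lambda_kf_k$. Set $Q_k=F_k^{-1}$. The function $I_k=f_k\circ Q_k$ is positive and concave on $(0,1)$, since its derivative is $(\log f_k)'\circ Q_k$.

Let $u_*$ be the fixed point of $\vartheta(u)=1-u^{1/d}$. Since $(1+1/d)^d<d+1$, we have $u_*>1/(d+1)$, so that $|\vartheta'(u_*)|=(1-u_*)/(du_*)<1$. Take $\delta>0$ small and $z$ such that $\Pr(|\xi|>z)\leq\delta^2$. As $F_{k+1}(t)=u$ means that $\Pr(X_k<\xi-t)=\vartheta(u)$, we have, for $|u-u_*|\leq\delta$,
\begin{equation}\label{quant}
Q_k(\vartheta(u)-\delta^2)-z\leq-Q_{k+1}(u)\leq Q_k(\vartheta(u)+\delta^2)+z.
\end{equation}
By concavity, $1/Q_k'=I_k=(1+O(\delta))I_k(u_*)$ on $[u_*-\delta,u_*+\delta]$, uniformly in $k$. Hence $w_k=Q_k(u_*+\delta)-Q_k(u_*-\delta)$ satisfies
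$$
w_{k+1}\leq2z+(|\vartheta'(u_*)|+O(\delta))w_k.
$$
We fix $\delta$ small enough and deduce that $w_k\leq C$. Thus $I_k(u_*)\geq c$ and, by concavity again, $f_k\geq c\min\{F_k,1-F_k\}$. With $m_k=Q_k(u_*)$ and $m_0=0$, the family $(X_k-m_k)$ is therefore tight. By \eqref{quant}, we also have $|m_k+m_{k+1}|\leq C$.

\emph{Step 2.} The density $\varphi$ is positive and continuous and vanishes at infinity. So Step 1 and \eqref{dens} give the bounds of (i), with $t$ measured from $m_k$ for $f_k$, and from $m_{k+1}$ for $a_k$ and $a_k'$. Next,
$$
\Lambda_{k+1}\Lambda_k1(t)=d^2a_{k+1}(t)^{d-1}\,\E[a_k(\xi-t)^{d-1}].
$$
Uniformly in $k$, the factor $a_{k+1}(t)$ tends to $0$ as $t-m_{k+2}\to-\infty$, and the expectation tends to $0$ as $t-m_{k+2}\to+\infty$. This gives (ii), with the interval centered at $m_{k+2}$.

\emph{Step 3.} If $\|p-F_k\|\leq q$, then $T^2p=F_{k+2}+\Lambda_{k+1}\Lambda_k(p-F_k)+O(q^2)$ by Taylor's formula. For $q$ small, we get
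$$
|T^2p-F_{k+2}|\leq q/2+d^2q\,\indiq_{[m_{k+2}-\rho_0,\,m_{k+2}+\rho_0]}.
$$
Since $f_{k+2}\geq c$ within distance $\rho_0+1$ of $m_{k+2}$, it follows that $T^2p\in\cN_{k+2}(-C_0q,C_0q,q/2)$ for a suitable $C_0$. We apply this to $\min\{1,F_k+q\}$ and to $\max\{0,F_k-q\}$, and obtain (iii) by monotonicity and translation.

\emph{Step 4.} It remains to show that $(m_k)$ is bounded. With $q=\min\{q_0,\delta\}$, we have $F_1\in\cN_0(-C,C,q)$. By \eqref{iter}, $F_{k+1}\in\cN_k(-C,C,\delta)$ for all even $k$. Evaluating at $m_{k+1}$, we find $|m_{k+1}-m_k|\leq C+w_k$ for even $k\geq2$. Together with $|m_k+m_{k+1}|\leq C$, this bounds $m_k$ and $m_{k+1}$.
\end{proof}

Small perturbations of the recursion only add up.

\begin{lem}\label{stab}
Let $p_0,\dots,p_n$ be profiles such that $\|p_0-F_k\|\leq s_0$ and $\|p_i-Tp_{i-1}\|\leq s_i$ for $1\leq i\leq n$. Then $\|p_n-F_{k+n}\|\leq Cs$, where $s=s_0+\dots+s_n$.
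\end{lem}

\begin{proof}
We may assume that $ds\leq q_0$. Put $r_0=s_0$ and $r_{i+1}=r_i/2+ds_{2i+1}+s_{2i+2}$, so that $r_i\leq ds$ and $\sum_ir_i\leq2ds$. By Lemma \ref{reg}-(iii) and induction, $p_{2i}\in\cN_{k+2i}(-z_i,z_i,r_i)$ with $z_i=C_0\sum_{l<i}r_l\leq Cs$. Since the densities $f_k$ are uniformly bounded, this settles the case where $n$ is even. The other case follows because $T$ is Lipschitz.
\end{proof}

Next, the recursion forgets its initial condition, up to a translation. We set $q_1=q_0/(2d^2)$.

\begin{lem}\label{conv}
Let $z>0$, $k\geq1$ and $p\in\cN_k(-z,z,q_1)$. For each even $n$, there is $z'$ such that $|z'|\leq C_z$ and $\|T^np-F_{k+n}(\cdot+z')\|\leq C_ze^{-c_zn}$.
\end{lem}

\begin{proof}
Put $\beta=8C_0d^2$ and $\bar w=2z+\beta q_1$. Fix $m$ with $2^m\geq4d^2$, and $\rho\geq1$ such that $\omega=\omega(\rho-1)$ satisfies $\omega\leq q_0/2$ and $12C_0\omega\leq1$. In this proof, the constants may depend on $z$.

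\emph{Step 1.} Consider any $k\geq1$ and any $p\in\cN_k(z_-,z_+,q)$, with $q\leq q_1$ and with \emph{width} $w=z_+-z_-\leq\bar w$. By translation, we may suppose that $z_-=0$. Put $F^\pm=F_k(\cdot+z_\pm)$ and $\bar p=\max\{F^-,\min\{p,F^+\}\}$, so that $\|p-\bar p\|\leq q$.

Since $\int_0^1(F^+-F^-)\geq cw$, one of $\int_0^1(\bar p-F^-)$ and $\int_0^1(F^+-\bar p)$ is at least $cw/2$. Assume it is the first one, the other case being symmetric. For two ordered profiles $p_1,p_2$, we have
$$
|Tp_1-Tp_2|\geq(\cA(1-p_1))^{d-1}\cA|p_1-p_2|.
$$
We use this with $p_1=F^-$ and then with $p_1=TF^-$. As $\varphi$ is positive, Lemma \ref{reg}-(i) gives $T^2\bar p\geq F_{k+2}+cw\indiq_{[-\rho,\rho]}$. Hence, for some constant $0<\kappa\leq\min\{1/2,1/\bar w\}$,
$$
F_{k+2}(\cdot+\kappa w)-\kappa w\omega\leq T^2\bar p\leq F_{k+2}(\cdot+w).
$$
So $T^2p$ lies in a set $\cN_{k+2}$ with width $(1-\kappa)w$ and with last parameter $q'=d^2q+\kappa w\omega\leq q_0$.

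\emph{Step 2.} By \eqref{iter}, $T^{2m+2}p$ lies in a set $\cN_{k+2m+2}$ with width $w''=(1-\kappa)w+4C_0q'$ and last parameter $q''=q'/(4d^2)\leq q_1$. We have
$$
w''+\beta q''=(1-\kappa)w+6C_0q'\leq(1-\kappa/2)w+3\beta q/4\leq(1-\kappa/2)(w+\beta q).
$$
Starting from $w+\beta q=\bar w$, we can thus iterate, and $w+\beta q$ decreases geometrically. At each iteration $z_-$ moves by at most $C(w+\beta q)$, so it remains bounded. We treat the at most $2m$ remaining steps by \eqref{iter}, and we conclude with $z'=z_-$, since the densities $f_k$ are uniformly bounded.
\end{proof}

Finally, the linearized recursion is critical, and a margin $g$ makes it subcritical.

\begin{lem}\label{ker}
Let $g\in[0,1]$ and let $(g_i)$ take the values $g$ and $0$ alternately, starting with either. Let $\alpha_0,\dots,\alpha_{n-1}$ be profiles such that $\alpha_i\leq a_{k+i}(\cdot-g_i)+\eta_i$, with $\eta_i\geq0$. Then
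$$
\|\Lambda[\alpha_{n-1}]\cdots\Lambda[\alpha_0]1\|\leq C\exp\Big(-cgn+C\sum_i\eta_i\Big).
$$
\end{lem}

\begin{proof}
\emph{Step 1.} Assume that all the $\eta_i$ vanish. Each operator is positive and has norm at most $d$, so it suffices to study the products of the operators $\Pi_l=\Lambda_{l+1}\Lambda[a_l(\cdot-g)]$, along $l$ of a given parity. By Lemma \ref{reg}, $\Pi_l1\leq1/4+C_1f_{l+2}$ for some constant $C_1$. Fix $\rho$ such that $4C_1\omega(\rho)\leq1$. For $l\geq1$, Lemma \ref{reg}-(i) gives $\Lambda[a_l(\cdot-g)]f_l\leq f_{l+1}-cg\indiq_{[0,1]}$. Hence, for some constant $\kappa\in(0,1/2]$,
$$
\Pi_lf_l\leq f_{l+2}-cg\indiq_{[-\rho,\rho]}\leq(1-\kappa g)f_{l+2}+\kappa g\omega(\rho).
$$
Thus for $x,y\geq0$, we have $\Pi_l(xf_l+y)\leq x'f_{l+2}+y'$, with $x'=(1-\kappa g)x+C_1y$ and $y'=\kappa g\omega(\rho)x+y/4$. These satisfy $x'+2C_1y'\leq(1-\kappa g/2)(x+2C_1y)$. We conclude by starting from $x=0$ and $y=1$.

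\emph{Step 2.} In general, $\Lambda[\alpha_i]\leq\Lambda[a_{k+i}(\cdot-g_i)]+d^2\eta_i\cA$ as positive operators. We expand the product and apply Step 1 to each run of unperturbed factors. This gives the bound $Ce^{-cgn}\prod_i(1+C\eta_i)$.
\end{proof}

\section{Propagation of errors}\label{errors}

We fix a node $v$ of height $k$ and a threshold $\tau$, and we use the levels and the thresholds $\tau_u$ of Section \ref{main}. We put $t_u=\tau_u-S(u)$, so that $t_y=\xi_y-t_u$ for $y\in\cC_u$. Probabilities given $S(u)$ are viewed as functions of $t_u$.

The \emph{profile} of a local bit $W(u)$ is the function $\Pr(W(u)=0\,|\,S(u))$. We say that $W$ \emph{follows the rule} at $u$ if $W(u)=1-\prod_{y\in\cC_u}W(y)$. If this always holds and the children of $u$ have profile $p$, then $u$ has profile $Tp$. For a calibrated game $Y'$, the bits $\indiq_{\{Y'(u)>\tau_u\}}$ follow the rule and have profile $F_{k-i}$ at level $i$.

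We give $v$ a \emph{goal}, $0$ or $1$, and we give each child the goal opposite to that of its father. We say that $Y'$ \emph{reaches the goal with margin $g$} at $u$ if $Y'(u)\leq\tau_u-g$ when the goal is $0$, and if $Y'(u)\geq\tau_u+g$ when it is $1$. If no margin is specified, it is $0$.

Let $Y'$ be a calibrated game and let $W$ be a family of local bits. For $u$ of level $i$, let $\beta_i$ be the probability, given $S(u)$, that $Y'$ reaches the goal with margin $g$ at $u$ while $W(u)$ differs from the goal. Assume that given $S(u)$, the rule fails at $u$ with probability at most $s_i$, and that the profile of $W$ at level $i+1$ is within $\delta$ of $F_{k-i-1}$. Then
\begin{equation}\label{key}
\beta_i\leq s_i+\Lambda[\alpha_i]\beta_{i+1},\quad\hbox{where }
\alpha_i=\begin{cases}a_{k-i-1}(\cdot-g)&\hbox{if the goal of $u$ is $0$,}\\ \min\{1,a_{k-i-1}+\delta\}&\hbox{if it is $1$.}\end{cases}
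\end{equation}
Indeed, suppose that the rule holds at $u$. If the goal is $0$, then $Y'$ reaches the goal with margin $g$ at all the children, and $W$ vanishes at one of them. If the goal is $1$, then $Y'$ reaches the goal with margin $g$ at one child, and $W=1$ at all of them. In both cases, \eqref{key} follows by summing over the $d$ choices of the special child.

\begin{lem}\label{look}
Let $n\geq1$ and $g\in[0,1]$, and let $Y'$ and $Y''$ be two calibrated games with horizons at least $|v|+n$. Given $S(v)$, the probability that $Y'$ reaches the goal with margin $g$ at $v$ while $Y''$ does not reach it is at most $Cn^{-1}e^{-cgn}$.
\end{lem}

\begin{proof}
Let $b(n)$ be the supremum of this probability when $g=0$, over all the other data. We use \eqref{key} with $W(u)=\indiq_{\{Y''(u)>\tau_u\}}$ and $s_i=\delta=0$ on the first $\lfloor n/2\rfloor$ levels. By Lemma \ref{ker}, the probability in the statement is at most $Ce^{-cg\lfloor n/2\rfloor}b(\lceil n/2\rceil)$. So we only have to show that $b(n)\leq C/n$.

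Since $Y'(v)$ has a bounded density, $b(n)\leq Cg+Ce^{-cg\lfloor n/2\rfloor}b(\lceil n/2\rceil)$ for all $g\in[0,1]$. Choose $g=M/n$, with $M$ a large constant. For $n\geq M$, we get $b(n)\leq CM/n+b(\lceil n/2\rceil)/4$, whence $nb(n)\leq CM+\lceil n/2\rceil b(\lceil n/2\rceil)/2$. The result follows by induction.
\end{proof}

We now allow accidents at all levels. Let $Y'$ be a calibrated game with horizon at least $|v|+n$, where $n\geq0$. For $u$ of level $i\leq n$, let $E_u$ be a local event with $\Pr(E_u\,|\,S(u))\leq s_i$. We define by backward induction the \emph{safe} nodes. A node $u$ is safe if $E_u$ does not occur and if

$\bullet$ when $u$ has level $n$, $Y'$ reaches the goal at $u$;

$\bullet$ when $u$ has level $i<n$ and goal $0$, all its children are safe;

$\bullet$ when $u$ has level $i<n$ and goal $1$, one of its children is safe.

\noindent By induction, $Y'$ reaches the goal at every safe node.

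\begin{lem}\label{safe}
Put $s=s_0+\dots+s_n$.

(i) Given $S(v)$, the probability that $Y'$ reaches the goal at $v$ while $v$ is not safe is at most $Cs$.

(ii) Let $g\in(0,1]$ and assume that $s\leq cg$. Given $S(v)$, the probability that $Y'$ reaches the goal with margin $g$ at $v$ while $v$ is not safe is at most $C\sum_is_ie^{-cgi}$.
\end{lem}

\begin{proof}
Let $W(u)$ be the goal of $u$ if $u$ is safe, and the opposite bit otherwise. Outside $E_u$, this bit follows the rule if $u$ has level $i<n$, and equals $\indiq_{\{Y'(u)>\tau_u\}}$ if $u$ has level $n$. By Lemma \ref{stab}, its profile at level $i$ is within $Cs$ of $F_{k-i}$. Since $Y'$ reaches the goal at $v$ whenever $v$ is safe, (i) follows.

For (ii), we iterate \eqref{key} with $\delta=Cs$, starting from $\beta_n\leq s_n$. By Lemma \ref{ker}, $\beta_0\leq C\sum_is_i\exp(-cgi+Csi)$, which is enough if $s/g$ is small.
\end{proof}

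\section{Construction of the readings}\label{readings}

\begin{proof}[Proof of Proposition \ref{read}]
\emph{Step 1.} We first build a rough estimate of the lead at a node $u$ of height $k\geq1$. Given $S(u)=s$, the player whose turn it is at $u$ wins a uniformly random match from $u$ with probability
$$
G_k(s)=\Pr(s+\xi_1-\xi_2+\dots\pm\xi_k>0),
$$
where the $\xi_i$ are i.i.d.\ with density $\varphi$. The characteristic function of $\xi_1-\xi_2$ is integrable. By the local limit theorem \cite[XV.5]{f}, the densities of the normalized sums thus converge uniformly to a Gaussian density. Hence $\|G_k'\|\leq C/\sqrt k$ for all $k$, and $G_k'\geq c/\sqrt k$ on $[-\sqrt k,\sqrt k]$ for $k$ large.

We play $k$ independent uniformly random matches from $u$. We call $V$ the number of those won by this player and set $\hat p=(V+U)/(k+1)$, with $U$ uniform on $(0,1)$. Two of these matches share exactly $i$ moves with probability at most $d^{-i}$. Given this, the covariance of their outcomes is the variance of a $C(k-i)^{-1/2}$-Lipschitz function of the sum of $i$ signed increments. It is thus at most $\min\{1,Ci/(k-i)\}$. Summing over $i$, we find
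$$
\E[(\hat p-G_k(S(u)))^2\,|\,S(u)]\leq C/k.
$$
Put $Z_0(u)=G_k^{-1}(\hat p)$. By Chebyshev's inequality, for $k$ large and $|\theta|+z\leq\sqrt k$,
\begin{equation}\label{rough}
\begin{aligned}
\Pr(Z_0(u)\leq\theta\,|\,S(u))&\leq C/z^2\quad\hbox{if }S(u)\geq\theta+z,\\
\Pr(Z_0(u)>\theta\,|\,S(u))&\leq C/z^2\quad\hbox{if }S(u)\leq\theta-z.
\end{aligned}
\end{equation}

\emph{Step 2.} Let $k_1$ be a constant, to be chosen below. If $k>k_1$, we set $Z(u)=Z_0(u)$. If $k=k_1$, we also play all the $d^{k_1}$ matches below $u$, which gives the sign of $Y(u)$. We then set $Z(u)=Z_0(u)$ if $Z_0(u)$ has this sign, and $Z(u)=U'\,{\rm sign}(Y(u))$ otherwise, with $U'$ a new uniform variable on $(0,1)$. In all cases, $Z(u)$ is local and has no atom given $S(u)$.

If $Z_0(u)$ and $Y(u)$ both exceed $\theta+1$, then $Z(u)>\theta$. Indeed, either $Z(u)=Z_0(u)$, or one of the two is negative and $\theta<-1<Z(u)$. In the same way, $Z(u)<\theta$ if both are smaller than $\theta-1$. By \eqref{rough} and the tightness of $(F_k)$, there is thus a constant $z$, not depending on $k_1$, such that the profile
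$$
p_k^\theta(t)=\Pr(Z(u)\leq\theta\,|\,S(u)=\theta-t)
$$
belongs to $\cN_k(-z,z,q_1)$ as soon as $k$ is large and $|\theta|+z\leq\sqrt k$. With $C_z$ as in Lemma \ref{conv}, we put $\Theta=C_z+3$. We choose $k_1$ so large that $p_k^\theta\in\cN_k(-z,z,q_1)$ for all $k\geq k_1$ and $|\theta|\leq\Theta$.

\emph{Step 3.} Let $\ell$ be a large even integer and set $k_0=k_1+\ell$. For $x$ of height $k\geq k_0$, we compute $Z(u)$ for all the nodes $u$ that are $\ell$ generations below $x$. We call $Z^*(x)$ the value at $x$ deduced from them by \eqref{nega}. The distribution function
$$
\Gamma_s(\theta)=\Pr(Z^*(x)\leq\theta\,|\,S(x)=s)
$$
is continuous in $\theta$, and $\Gamma_s(\theta)=T^\ell p_{k-\ell}^\theta(\theta-s)$ by Section \ref{errors}. By Lemma \ref{conv}, for each $|\theta|\leq\Theta$ there is $z_\theta$ such that $|z_\theta|\leq C_z$ and
\begin{equation}\label{forget}
\sup_{s\in\rr}|\Gamma_s(\theta)-F_k(\theta+z_\theta-s)|\leq Ce^{-c\ell}.
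\end{equation}
We define
$$
\hY(x)=F_k^{-1}\big(\Gamma_0(Z^*(x))\big)\qquad\hbox{and}\qquad\tY(x)=S(x)+F_k^{-1}\big(\Gamma_{S(x)}(Z^*(x))\big).
$$
Point (ii) holds by the continuity of $\Gamma_s$. The function $F_k^{-1}\circ\Gamma_0$ is deterministic, so $\hY(x)$ is computed from at most $d^\ell(K+d^{k_1})$ matches, chosen in advance.

\emph{Step 4.} Fix $|\tau|\leq2$. We have $\{\hY(x)\leq\tau\}=\{Z^*(x)\leq\theta\}$, where $\theta$ is the largest solution to $\Gamma_0(\theta)=F_k(\tau)$. Recall that $f_k\geq c$ on $[-3,3]$. If $\ell$ exceeds some constant, \eqref{forget} shows that $\Gamma_0(-\Theta)<F_k(-2)$ and $\Gamma_0(\Theta)>F_k(2)$, whence $|\theta|\leq\Theta$. Then \eqref{forget} with $s=0$ gives $|\theta+z_\theta-\tau|\leq Ce^{-c\ell}$. Using \eqref{forget} once more,
$$
\sup_{s\in\rr}|\Gamma_s(\theta)-F_k(\tau-s)|\leq Ce^{-c\ell}.
$$
Given $S(x)=s$, the events $\{\hY(x)\leq\tau\}$ and $\{\tY(x)\leq\tau\}$ are nested, both variables being nondecreasing functions of $Z^*(x)$. Their probabilities are $\Gamma_s(\theta)$ and $F_k(\tau-s)$. We obtain (i) and (iii) by choosing $\ell$ of order $\log(1/\eta)$.

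Finally, if $k=k_0$, then $Z^*(x)$ has the sign of $Y(x)$, by Step 2 and \eqref{nega}. Hence $\Gamma_s(0)=F_k(-s)$ for all $s$. The nested events $\{\tY(x)\leq0\}$ and $\{Z^*(x)\leq0\}$ thus a.s.\ coincide, which proves (iv).
\end{proof}

\section{Proof of the upper bounds}\label{upper}

\begin{proof}[Proof of Proposition \ref{test}]
We work by induction on $j$. The constants $c$ and $C$ do not depend on $L,D,A,B$, which are chosen in this order. We put $g=2^{-j}$ and keep the notation of Algorithm \ref{algo}. Each subcall satisfies \eqref{adm}, because $2^{1-j}+2^{-m}\leq2^{1-m}$ and $\lambda'+Dm\leq\lambda+Dj$. Also $\lambda'\geq1$, because $i<L\lambda2^j$.

\emph{Step 1.} We define the accidents. For $u$ of level $i\in\{1,\dots,n-1\}$, consider all the subcalls that the rounds $(i,m)$ would run at $u$ if it were open. Let $E_u$ be the event that one of them errs. For $u$ of level $n$, let $E_u$ be the event that $\indiq_{\{\hY(u)>\tau_u\}}\neq\indiq_{\{\tY(u)>\tau_u\}}$. Let $E_v=\emptyset$. These events are local, and we use them with the game $Y^{H'}$ to define the safe nodes.

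A safe node never receives a label different from its goal. Indeed, $Y^{H'}$ reaches the goal at this node and $E_u$ does not occur, so neither a subcall nor a reading gives it the wrong label. By backward induction, propagation does not either. In particular, if $v$ is safe, the call returns its goal.

For $0\leq b<\lambda$, the \emph{block} $b$ consists of the levels $i<n$ such that $\lfloor i/(L2^j)\rfloor=b$. It contains at most $L2^\mu$ rounds with $m=j-\mu$. By the induction assumption, we may take the bounds $s_i$ such that, if $D\geq3$,
$$
\sum_{i\ {\rm in\ block}\ b}s_i\leq\sum_{\mu\geq1}L2^\mu\cdot2\cdot2^{-(j-\mu)-(\lambda-b+D\mu)}\leq16L2^{-D}g2^{b-\lambda}.
$$
By Proposition \ref{read}-(iii) and \eqref{adm}, we may take $s_n=\eta\leq2^{-D}g2^{-\lambda}$. Consequently $s=\sum_is_i\leq17L2^{-D}g$.

\emph{Step 2.} We bound the error. If the call errs, then for one of the two goals, $Y^H$ reaches it with margin $g$ at $v$ while $v$ is not safe. Fix this goal. There are two possibilities.

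The first is that $Y^{H'}$ does not reach the goal with margin $g/2$. Then $H'<H$, so that $n=L\lambda2^j$. We apply Lemma \ref{look} with the threshold $\tau\pm g/2$ and the margin $g/2$. The probability is at most $Cge^{-cL\lambda}$, which is smaller than $g2^{-\lambda}/4$ for $L$ large.

The second is that $Y^{H'}$ reaches the goal with margin $g/2$ while $v$ is not safe. We apply Lemma \ref{safe}-(ii) with margin $g/2$, which is licit if $D$ is large in terms of $L$. For $L$ large, the exponential factor in this lemma is at most $4^{-b}$ on the block $b$. The probability is thus at most
$$
C\sum_{b\geq0}4^{-b}\,16L2^{-D}g2^{b-\lambda}+Cs_n\leq CL2^{-D}g2^{-\lambda}.
$$
We fix $L$, and then $D$ so that this is smaller than $g2^{-\lambda}/4$ and so that $s\leq g$. Summing over the two goals and the two possibilities, we find the announced bound $g2^{-\lambda}$.

\emph{Step 3.} We now show that open nodes are rare. Let $w$ be a node of level $i$ and consider the round $(i,m)$. Let $z$ be a brother of the node of level $i'\in\{1,\dots,i\}$ on the branch from $v$ to $w$. Let $(i'',m'')$ be an earlier round with $i''\geq i'$.

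We give $z$ the goal $0$ and define \emph{strongly safe} nodes in its subtree. We proceed as in Step 1, except that we stop at level $i''$ and that, at this level, we add to $E_u$ the event $\{|Y^{H'}(u)-\tau_u|<2^{1-m''}\}$. We claim that if $z$ is strongly safe, then $w$ is not open when the round $(i,m)$ starts.

Indeed, look at the labels at the end of the round $(i'',m'')$. As in Step 1, no strongly safe node has a label different from its goal. Moreover, a strongly safe node $u$ whose strict ancestors are all unlabelled is itself labelled. If $u$ has level $i''$ and was still unlabelled when this round started, it was tested, and it was labelled because it has margin $2^{1-m''}$ and its subcalls do not err. For the smaller levels, the assertion follows by backward induction, thanks to propagation. Hence either a strict ancestor of $z$ is labelled, or $z$ is labelled $0$, and then its father is labelled. The claim is proved.

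Let $k$ be the height of $z$. By Lemma \ref{safe}-(i), and since $Y^{H'}(u)$ has a bounded density, $z$ is strongly safe with probability at least $F_k(t_z)-C(2^{-m''}+s)$, given $S(z)$. So given the lead of its father, $z$ is \emph{not} strongly safe with probability at most $a_k+\eta_{i'}$, where $\eta_{i'}=C(2^{-m''}+g)$.

We choose the earlier round as follows. If $i-i'<2^m$ and $m\geq1$, we take $(i,m-1)$. If $i-i'\geq2^m$, we take $m''=\min\{j-1,\lfloor\log_2(i-i')\rfloor\}$, and for $i''$ a multiple of $2^{m''}$ in $[i',i-1]$. In the remaining case where $i'=i$ and $m=0$, we impose no condition on $z$ and put $\eta_{i'}=1$. Grouping the values of $i-i'$ into dyadic intervals, we find
$$
\sum_{i'=1}^i\eta_{i'}\leq C(j-m+ig).
$$

\emph{Step 4.} Condition on the increments along the branch from $v$ to $w$. The events that the various brothers $z$ are strongly safe are then independent, and independent of the cost of the two subcalls at $w$. This cost has conditional mean at most $2\cdot2^{A\lambda'+Bm}$, by the induction assumption. Summing over the $d^i$ nodes $w$ the probability that none of the brothers is strongly safe, we obtain a product of $i$ operators $\Lambda[\alpha]$ applied to $1$, with $\alpha\leq a_k+\eta_{i'}$ as in Step 3. By Lemma \ref{ker} with margin $0$, the mean total cost of the round $(i,m)$ is at most
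$$
Ce^{C(j-m+ig)}2^{A\lambda'+Bm}.
$$
On the block $b$, we have $ig\leq L(b+1)$. Setting $\mu=j-m$, we see that the total cost $\Sigma$ of the subcalls satisfies
$$
\E[\Sigma\,|\,S(v)]\leq2^{A\lambda+Bj}\,CLe^{CL}\sum_{b\geq0}\big(e^{CL}2^{-A}\big)^b\sum_{\mu\geq1}\big(2e^C2^{AD-B}\big)^\mu.
$$

If $j=0$, there is no subcall and the cost is at most $1+d^{L\lambda}$. If $j\geq1$, the father of a node read in the conclusion either is $v$ or was tested in the round $(n-1,0)$. The cost is then at most $(d+1)(1+\Sigma)$. We choose $A$ such that $2^A\geq2\max\{e^{CL},d^L,d+1\}$, and then $B$ so large that $\E[\Sigma\,|\,S(v)]\leq2^{A\lambda+Bj}/(2d+2)$. In both cases, the mean cost is at most $2^{A\lambda+Bj}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th1}]
Fix $j\geq0$ and put $\eta=2^{-1-D(j+1)}$. If $K\leq k_0+1$, we play all the $d^K\leq\eta^{-C}$ matches. Otherwise, we run $\Test(x,0,j,1,H_0)$ for each $x\in\cC_r$. By \eqref{sign}, such a call returns $\indiq_{\{Y(x)>0\}}$ unless it errs or $|Y^{H_0}(x)|<2^{-j}$. By Proposition \ref{test} and Lemma \ref{reg}-(i), we thus find all the values $R(x)$, $x\in\cC_r$, and hence $R(r)$, with probability at least $1-C2^{-j}$.

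By Propositions \ref{read} and \ref{test}, the mean number of matches is at most $d2^{A+Bj}K\eta^{-C}\leq K2^{C(j+1)}$. We stop the algorithm when it has used $2^j$ times this number, which adds at most $2^{-j}$ to the error. Therefore $e(K,N)\leq C2^{-j}$ as soon as $N\geq K2^{C(j+1)}$. It remains to take $j$ as large as possible, the result being trivial if $N/K$ is bounded.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th2}]
Fix $n\geq2$ and put $\eta=1/n$. If $K\leq k_0$, we play all the matches. Otherwise, we read all the nodes of depth $H=\min\{n,H_0\}$, apply \eqref{nega} to the readings, and return the sign found at the root. This flat algorithm uses at most $Kd^nn^C$ matches. By Lemma \ref{safe}-(i), with accidents only at depth $H$, it finds the sign of $Y^H(r)$ with probability at least $1-C\eta$. By Lemma \ref{look} if $H=n$, and by \eqref{sign} if $H=H_0$, this is the sign of $Y(r)$ with probability at least $1-C/n$. We conclude by taking $n$ of order $\log(N/K)$.
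\end{proof}

\section{Proof of the lower bounds}\label{lower}

\begin{proof}[Proof of the lower bound in Theorem \ref{th1}]
We may assume that $K\geq4$. Put $h=\lfloor K/2\rfloor$ and let $\kappa\geq cK$ be the number of even integers in $(h,K]$. Let $Y'$ be the calibrated game with horizon $h$ in which the $Y'(x)-S(x)$, $|x|=h$, are independent of everything else. By Lemma \ref{look}, $Y'(r)$ and $Y(r)$ have the same sign with probability at least $1-C/K$. Consider any algorithm with budget $N$, and the event $E$ that its guess differs from $\indiq_{\{Y'(r)>0\}}$. It suffices to show that $\Pr(E)\geq cK/(K+N)$.

\emph{Step 1.} We draw the increments of depth at most $h$ in advance, and each deeper one when a match first goes through it. The deeper increments of even depth, which are earned by $J_0$, are taken one after the other from an i.i.d.\ list $\zeta_1,\dots,\zeta_{N\kappa}$. Those of odd depth are taken from another list. This does not change the probability of $E$.

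For $\delta\in(0,1]$, let $\psi$ be the translation that adds $\delta$ to the $d$ increments of depth $1$ and $\delta/\kappa$ to each $\zeta_i$. In every match played, both players earn $\delta$ more. By induction on the matches, $\psi$ changes neither the leaves chosen, nor their outcomes, nor the guess. But it increases $Y'(r)$ by $\delta$. Hence $\{-\delta<Y'(r)\leq0\}\subset E\cup\psi^{-1}(E)$, and Lemma \ref{reg}-(i) gives
$$
c\delta\leq\Pr(E)+\Pr(\psi^{-1}(E)).
$$

\emph{Step 2.} For all $a\in\rr$, we have $\int(\sqrt{\varphi(t-a)}-\sqrt{\varphi(t)})^2dt\leq(a^2/4)\int(\varphi')^2/\varphi$. The squared Hellinger distance is subadditive on product measures. So the Hellinger distance $\Delta$ between the law of our variables and its image by $\psi$ satisfies
$$
\Delta^2\leq C(d\delta^2+N\kappa(\delta/\kappa)^2)\leq C\delta^2(1+N/K).
$$
By the triangle inequality in $L^2$, $\Pr(\psi^{-1}(E))\leq2\Pr(E)+2\Delta^2$. Thus $3\Pr(E)\geq c\delta-C\delta^2(1+N/K)$. We take for $\delta$ a small multiple of $K/(K+N)$.
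\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th2}]
Conditioning on the randomness of the algorithm, we may assume that its $N$ leaves are deterministic. Let $h_0\geq1$ be a large constant and put $h=\lceil\log_dN\rceil+h_0$, so that $h\leq K-1$ if $N\leq d^{K-1-h_0}$. Let $I$ be the set of the ancestors of depth $h$ of these leaves. Let $J$ contain each node of depth $h$ independently with probability $\pi$. We obtain $Y'$ by resampling all the increments below the nodes of $J$, and $Y''$ by using only the new increments below $J\setminus I$. We call $W,W',W''$ the indicators that $Y(r),Y'(r),Y''(r)$ are positive.

The games $Y$ and $Y''$ have the same law and lead to the same guess. The error probability is thus at least $\Pr(W\neq W'')/2$.

\emph{Step 1.} For $u$ of height $k\geq K-h$, let $b_k$ be the probability that $Y(u)\leq0<Y'(u)$ given $S(u)$, as a function of $t_u=-S(u)$. It is unchanged if $Y$ and $Y'$ are exchanged. Writing $F=F_{K-h}$, we have $b_{K-h}=\pi F(1-F)$ and $b_{k+1}=a_k^d-(a_k-\cA b_k)^d$. Hence
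$$
\Lambda_kb_k-d^2\|b_k\|^2\leq b_{k+1}\leq\Lambda_kb_k.
$$
By Lemma \ref{ker}, we first get $\|b_k\|\leq C\pi$, and then
$$
b_K(0)\geq\pi\big(\Lambda_{K-1}\cdots\Lambda_{K-h}[F(1-F)]\big)(0)-Ch\pi^2.
$$
By Lemma \ref{reg}-(i), $F(1-F)\geq c_\rho(f_{K-h}-\omega(\rho))$ for every $\rho$. The first term is thus at least $\pi c_\rho(f_K(0)-C\omega(\rho))$. Fixing $\rho$ large, we conclude that $\Pr(W\neq W')\geq c\pi-Ch\pi^2$.

\emph{Step 2.} We pass from $Y''$ to $Y'$ by changing the subtrees of the nodes of $I\cap J$ one at a time. Given $J$, each intermediate game has the law of the original one. A change below $x$ can affect the sign at the root only if, in the current game, every brother of every node on the branch from $r$ to $x$ has a positive value. This has probability $d^{-h}(\Lambda_{K-1}\cdots\Lambda_{K-h}1)(0)\leq Cd^{-h}$, by Lemma \ref{ker}. Hence $\Pr(W'\neq W'')\leq C\pi Nd^{-h}\leq C\pi d^{-h_0}$.

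Altogether, $\Pr(W\neq W'')\geq\pi(c-Ch\pi-Cd^{-h_0})$. We fix $h_0$ large and take for $\pi$ a small multiple of $1/h$. The error probability is then at least $c/h\geq c/\log(2N)$.
\end{proof}

\end{document}
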